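# Coding Across Time Is Worth at Most Two Bits of Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** A multi-antenna transmitter with $B$ bits of feedback can use them to select either a space-time code or a beam. For orthogonal linear dispersion codes, the main theorem of Lin, Raghavan and Veeravalli implies that beams achieve at least the same average mutual information if they are given $\log_2 N_t$ further bits, where $N_t$ is the number of transmit antennas. We show that two further bits suffice for all antenna dimensions, fading laws, constellations and SNRs. One bit suffices for Gaussian and binary symbols, and also for arbitrary symbols if each code excites its spatial modes equally. One bit is the best possible. Moreover, for every $B$, constellation and SNR, there is a correlated Rayleigh channel with four transmit antennas on which beamforming with the same feedback is strictly suboptimal. The proofs rest on a sharp rate bound for complex orthogonal designs with linear processing and an even number of antennas.

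## I. Introduction

Orthogonal space-time block codes [2], [3] and quantized beamforming [4] both provide transmit diversity with symbol-by-symbol decoding. The first spreads each symbol over time, while the second relies on feedback. Precoded orthogonal codes [5], [6] combine the two. Jafar and Srinivasa [7] give conditions for the optimality of beamforming under quantized feedback, and examples where it fails.

Lin, Raghavan and Veeravalli [1] compare these schemes within the class of *orthogonal linear dispersion (LD) codes*. Their codebooks pair $N_1$ unitary matrices with $N_2$ power allocations. They prove that rank-one allocations maximize the average mutual information if $N_2\ge N_t$ [1, Thm. 4]. The proof replaces a covariance by its $N_t$ eigenvectors, so it shows that $M$ arbitrary codewords are matched by $N_tM$ beams. For $N_2<N_t$, they obtain optimality only for the average received SNR [1, Thm. 5]. *We ask how much additional feedback beamforming really needs in order to match coding across time in mutual information.*

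We round each covariance to a few random beams. Rounding with random phases is familiar from multicast beamforming [8], and stochastic beamforming [9] approaches the rate of a given covariance up to a constant gap. Here the gap is removed by two effects: the receiver selects among the beams, and an orthogonal code of high rank must have a low symbol rate.

***Contributions:***

- An orthogonal LD code of rank $r$ has rate at most $(r+2)/(2r)$ (Theorem 1). For even $r$ this is the sharp bound conjectured by Wang and Xia [10].
- *Every codebook of $M$ orthogonal LD codes is matched by $4M$ beams* (Theorem 2). For a class of inputs that contains the Gaussian and binary ones, $2M$ beams suffice. They also suffice for every input if the nonzero eigenvalues of each covariance are equal.
- The number $2M$ cannot be reduced to $2M-1$ (Proposition 2). *No amount of feedback makes beamforming exactly optimal for all correlations* (Theorem 3).

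We do not determine whether $2M$ beams suffice when both the input and the eigenvalues are arbitrary.

***Notations:*** The conjugate transpose is $(\cdot)^\dagger$, the Frobenius norm is $\|\cdot\|_F$, and $\|\cdot\|$ is the Euclidean or operator norm. We write $t_+=\max(t,0)$ and measure information in nats.

## II. System Setup

Over a coherence block of $N_c$ symbol periods, the received signal is
$$\mathbf Y=\sqrt{\rho/N_t}\,\mathbf H\mathbf X+\mathbf W,$$
where $\mathbf H$ is $N_r\times N_t$, $\rho>0$, and $\mathbf W$ has i.i.d. $\mathcal{CN}(0,1)$ entries.

### A. Spatial Correlation

The positive results hold for every fading law with $\mathbb E\|\mathbf H\|_F^2<\infty$. In the negative results, $\mathbf H$ has independent zero-mean complex Gaussian entries, so it follows the canonical model of [1].

### B. Channel State Information

The receiver knows $\mathbf H$ and reports the best of $M$ codewords without error or delay. Thus $B$ bits correspond to $M=2^B$. The codebook may depend on the fading law, the input and $\rho$.

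### C. Signaling Scheme

An LD code sends $\mathbf X=\sum_{k=1}^K\mathbf A_kx_k$, where the $x_k$ are i.i.d. real symbols with mean zero and variance one. We consider the codes over which [1, Thms. 4 and 5] optimize, namely those with orthogonal dispersion matrices and a covariance common to all symbols:
$$\mathbf A_k\mathbf A_j^\dagger+\mathbf A_j\mathbf A_k^\dagger=2\delta_{kj}\frac{N_tN_c}{K}\,\mathbf Q,\qquad \operatorname{Tr}\mathbf Q=1. \tag{1}$$
The *rank* of the code is $r=\operatorname{rank}\mathbf Q$, and its *rate* is $R=K/(2N_c)$. We call the code *flat* if the nonzero eigenvalues of $\mathbf Q$ are equal, as in unitary precoding [6].

Let $N$ be a standard real Gaussian, and put $f(y)=2I(x;\sqrt{\rho y}\,x+N)$. Under (1), the channel splits into $K$ scalar channels. The mutual information per symbol period is
$$Rf(y/R),\qquad y=\operatorname{Tr}(\mathbf H\mathbf Q\mathbf H^\dagger).$$
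By [13], $f'(y)=\rho\,\mathsf{mmse}(\rho y)$. By [14], $\mathsf{mmse}$ is smooth on $(0,\infty)$, and its derivative is minus the mean square of the posterior variance. Hence $f(0)=0$, $0<f'\le\rho$, and $f''$ is continuous and negative on $(0,\infty)$. In particular, $f(y)/y$ is decreasing.

We call the input *regular* if $f(y)/y$ is convex. Since $f(y)/y=\rho\int_0^1\mathsf{mmse}(\rho ty)\,dt$, convexity of $\mathsf{mmse}$ is sufficient. Gaussian symbols have $\mathsf{mmse}(s)=1/(1+s)$ and are regular. For equiprobable symbols $\pm1$,
$$\mathsf{mmse}(s)=e^{-s/2}\,\mathbb E\operatorname{sech}(\sqrt s\,N)=\mathbb E\,e^{-s(1+\chi^2)/2}, \tag{2}$$
where $\chi$ is a real random variable with characteristic function $\operatorname{sech}$. Thus binary symbols are also regular.

Beamforming along a unit vector $\mathbf v$ has $R=1$ and $\mathbf Q=\mathbf v\mathbf v^\dagger$. If $N_c$ is even, Alamouti's code realizes every $\mathbf Q$ of rank at most two with $R=1$.

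## III. Rate Versus Rank

Wang and Xia [10] proved that a complex orthogonal design with at least three antennas has rate at most $3/4$. They conjectured the bound $(k+1)/(2k)$ for $2k-1$ or $2k$ antennas. Liang [11] constructed designs of that rate and proved the bound for designs without linear processing; see [12] for a recent account. Since (1) allows linear processing, we need the following result.

**Theorem 1.** *Every code of rank $r$ that satisfies (1) has $R\le(r+2)/(2r)$. Moreover, $R\le1/\tau_r$, where*
$$\tau_1=\tau_2=1,\qquad \tau_3=\tfrac43,\qquad \tau_r=\frac{2r}{r+2}\quad(r\ge4).$$

*Proof:* See Appendix A. ∎

Liang's designs attain the first bound for every even $r$ and suitable $N_c$. The condition $rK\le2N_c$, suggested as necessary in [1, Sec. III-B], is violated already by Alamouti's code.

## IV. Quantized CSI at the Transmitter

Let $\mathcal C$ be a codebook of $M$ codes that satisfy (1), with rates $R_\ell$ and covariances $\mathbf Q_\ell$. We compare
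$$I(\mathcal C)=\mathbb E\max_{\ell\le M}R_\ell\, f\!\left(\frac{\operatorname{Tr}(\mathbf H\mathbf Q_\ell\mathbf H^\dagger)}{R_\ell}\right)
\quad\text{and}\quad
I_{\sf bf}(M)=\max_{\|\mathbf v_\ell\|=1}\mathbb E\max_{\ell\le M}f(\|\mathbf H\mathbf v_\ell\|^2).$$
The maximum over beams is attained by compactness. The argument of [1] gives $I(\mathcal C)\le I_{\sf bf}(N_tM)$.

### A. Dominance of Rank-One Codebooks with Extra Feedback

**Theorem 2.** *The following hold for all $N_t,N_r,N_c,M,\rho$, every fading law and every codebook $\mathcal C$.*

*(a) For every input, $I(\mathcal C)\le I_{\sf bf}(4M)$.*

*(b) For every regular input, $I(\mathcal C)\le I_{\sf bf}(2M)$.*

*(c) If each codeword is flat or has rank at most two, then $I(\mathcal C)\le I_{\sf bf}(2M)$ for every input.*

We first reduce the theorem to a statement about one codeword and one channel matrix.

**Lemma 1.** *Suppose that to each codeword, of covariance $\mathbf Q$ and rank $r$, we assign random unit vectors $\mathbf v_1,\dots,\mathbf v_L$ whose law does not depend on $\mathbf H$. Suppose that for every fixed $\mathbf H$ with $y=\operatorname{Tr}(\mathbf H\mathbf Q\mathbf H^\dagger)>0$, the variable $\Theta=\max_j\|\mathbf H\mathbf v_j\|^2/y$ satisfies either*
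$$\mathbb E f(y\Theta)\ge f(\tau_ry)/\tau_r \tag{3}$$
*or*
$$\mathbb E\min(\Theta,\tau_r)\ge1. \tag{4}$$
*Then $I(\mathcal C)\le I_{\sf bf}(LM)$.*

*Proof:* Concavity and monotonicity give $f(y\Theta)\ge\min(\Theta,\tau_r)f(\tau_ry)/\tau_r$, so (4) implies (3). By Theorem 1 and the monotonicity of $f(t)/t$, the right side of (3) is at least $Rf(y/R)$.

Now pool the $M$ random lists. For each $\mathbf H$, the expected mutual information of the best pooled beam is at least that of every codeword, and hence at least their maximum. Averaging over $\mathbf H$ shows that some realization of the $LM$ beams achieves $I(\mathcal C)$. ∎

*Proof of Theorem 2:* Fix a codeword with spectral decomposition $\mathbf Q=\sum_{i=1}^rq_i\mathbf e_i\mathbf e_i^\dagger$, and fix $\mathbf H$ with $y>0$. The matrix $\mathbf G$ with entries
$$G_{ij}=\sqrt{q_iq_j}\;\mathbf e_i^\dagger\mathbf H^\dagger\mathbf H\mathbf e_j/y$$
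is positive semidefinite with unit trace. Therefore
$$\sigma^2:=\sum_{i\ne j}|G_{ij}|^2\le1-\sum_iG_{ii}^2\le1-\frac1r. \tag{5}$$
Let $\theta_1,\dots,\theta_r$ be independent and uniform on the unit circle.

*Part (b).* Independently of the phases, choose a uniformly random set $S\subset\{1,\dots,r\}$ of size $k=\lceil r/2\rceil$. Put
$$\mathbf a=\sum_{i\in S}\sqrt{q_i}\,\theta_i\mathbf e_i,\qquad \mathbf b=\sum_{i\notin S}\sqrt{q_i}\,\theta_i\mathbf e_i,$$
and use the two unit vectors $\mathbf a\pm\mathbf b$. By the parallelogram law,
$$\Theta\ge U:=\frac{\|\mathbf H\mathbf a\|^2+\|\mathbf H\mathbf b\|^2}{y}=1+{\sum}'\,G_{ij}\bar\theta_i\theta_j,$$
where $\sum'$ runs over pairs $i\ne j$ on the same side of the partition. If $r\le2$, then $U=1$ and (4) holds.

For $r\ge3$, a given pair is on the same side with probability $\pi_r=(k-1)/(2k-1)$. The products $\bar\theta_i\theta_j$ with $i\ne j$ are centered and orthonormal. Hence
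$$\mathbb EU=1,\qquad \mathbb EU^2=1+\pi_r\sigma^2\le1+\pi_r\le\tau_r.$$
The last inequality reads $4/3\le4/3$ for $r=3,4$ and $7/5\le10/7$ for $r=5$. For $r\ge6$, it follows from $1+\pi_r<3/2\le\tau_r$.

Let $g(t)=f(t)/t$, which is convex and decreasing. Jensen's inequality for the probability measure $U\,d\mathbb P$ gives
$$\mathbb Ef(yU)=y\,\mathbb E[Ug(yU)]\ge y\,g(y\,\mathbb EU^2)\ge y\,g(\tau_ry).$$
This proves (3).

*Part (c).* Ranks one and two were covered above without regularity. For flat codes of rank $r\ge3$, Appendix B proves (4) for two independent uniform unit vectors in the range of $\mathbf Q$.

*Part (a).* Let $\omega$ be a primitive $r$-th root of unity. The unit vectors $\mathbf w_j=\sum_i\sqrt{q_i}\,\omega^{ij}\mathbf e_i$, $1\le j\le r$, satisfy $\sum_j\|\mathbf H\mathbf w_j\|^2=ry$. If $r\le4$, use all of them, so that $\Theta\ge1$.

If $r=5$ or $6$, use a uniformly random set of four. Their average normalized gain has mean one, is at most $\Theta$, and is at most $r/4\le\tau_r$. This gives (4).

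If $r\ge7$, Appendix C proves (4) for four independent copies of $\sum_i\sqrt{q_i}\,\theta_i\mathbf e_i$. ∎

For the product codebooks of [1], Theorem 2 uses $2N_1N_2$ or $4N_1N_2$ beams in place of $N_1N_t$. It therefore gains when $N_2$ is small compared with $N_t$, the regime in which [1] controls only the received SNR.

With one receive antenna and Gaussian symbols, the orthogonality constraint can be dropped. One extra bit then matches unconstrained Gaussian signaling with covariance feedback.

**Proposition 1.** *Let $N_r=1$ and let the symbols be Gaussian. For all positive semidefinite $\mathbf Q_1,\dots,\mathbf Q_M$ of unit trace,*
$$\mathbb E\max_\ell\log(1+\rho\,\mathbf H\mathbf Q_\ell\mathbf H^\dagger)\le I_{\sf bf}(2M).$$

*Proof:* König [15] proved that, for $0<p\le p_0\approx0.4756$ and all complex $c_i$,
$$\mathbb E\Big|\sum_ic_i\theta_i\Big|^p\ge\mathbb E\Big|\frac{\theta_1+\theta_2}{\sqrt2}\Big|^p\Big(\sum_i|c_i|^2\Big)^{p/2}.$$
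Letting $p\to0$ gives $\mathbb E\log|\sum_ic_i\theta_i|^2\ge\log(\frac12\sum_i|c_i|^2)$.

Take independent copies $\mathbf v,\mathbf v'$ of $\sum_i\sqrt{q_i}\,\theta_i\mathbf e_i$, and a further uniform phase $\theta$. The scalar $\mathbf H\mathbf v+\theta\mathbf H\mathbf v'$ is a sum of the above form with $\sum|c_i|^2=2y$. By Jensen's formula,
$$\mathbb E\log\max(|\mathbf H\mathbf v|^2,|\mathbf H\mathbf v'|^2)=\mathbb E\log|\mathbf H\mathbf v+\theta\mathbf H\mathbf v'|^2\ge\log y.$$
Since $t\mapsto\log(1+\rho e^t)$ is convex and increasing, $\mathbb Ef(y\Theta)\ge f(y)$. Pool the pairs as in Lemma 1. ∎

### B. Necessity of the Extra Feedback

Throughout this subsection $N_c$ is even. A diversity count of the kind used in [4], [6] shows that the factor two in Theorem 2(b) and (c) is exact.

**Proposition 2.** *Consider i.i.d. Rayleigh fading with $N_t\ge2M$ and equiprobable binary symbols. Let $\mathcal C$ consist of flat Alamouti codes on $M$ disjoint antenna pairs. Then $I(\mathcal C)>I_{\sf bf}(2M-1)$ for all large $\rho$.*

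*Proof:* Write $f(y)=2\log2-d(\rho y)$, where $d(s)=\int_s^\infty\mathsf{mmse}$. By (2), $0<d(s)\le2e^{-s/2}$. Let $\Gamma_k$ denote a sum of $k$ independent unit exponentials.

The gain of $\mathcal C$ is at least $\Gamma_{2MN_r}/(2M)$, so
$$2\log2-I(\mathcal C)\le2\big(1+\rho/(4M)\big)^{-2MN_r}.$$
Any $2M-1$ beams lie in a subspace of that dimension, so their gain is at most $\Gamma_{(2M-1)N_r}$. Hence
$$2\log2-I_{\sf bf}(2M-1)\ge d(1)\,\mathbb P\big(\Gamma_{(2M-1)N_r}\le1/\rho\big).$$
The right side has order $\rho^{-(2M-1)N_r}$. ∎

This example has few codewords relative to $N_t$. The discussion after [1, Thm. 4] suggests that no extra bit is needed once $B\gg\log N_t$, whatever the correlation. That conclusion does not extend beyond the product codebooks considered there.

**Theorem 3.** *For every $M\ge1$, every input and every $\rho>0$, there is a channel with $N_t=4$ and independent zero-mean complex Gaussian entries on which some codebook $\mathcal C$ of $M$ codes of rank at most two has $I(\mathcal C)>I_{\sf bf}(M)$.*

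*Proof:* See Appendix D. ∎

The construction uses many receive antennas, and the gap it produces is small. It rules out exact optimality, and is consistent with the good practical performance of beamforming reported in [1].

## V. Conclusion

Within the class (1), coding across time is worth at most two bits of feedback, independently of the number of antennas. For Gaussian and binary symbols, and for unitary precoding with any symbols, its worst-case value is exactly one bit. This remains so however large $B$ is.

Two questions are left open. The first is whether one bit suffices for inputs that are not regular when a codeword of rank at least three is not flat. The second is the conjecture of [10] for odd $r\ge5$.

## Appendix

### A. Proof of Theorem 1

Choose an $r\times N_t$ matrix $\mathbf L$ with $(N_tN_c/K)\mathbf L\mathbf Q\mathbf L^\dagger=\mathbf I_r$, and put $\mathbf T_k=\mathbf A_k^\dagger\mathbf L^\dagger$. Then
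$$\mathbf T_j^\dagger\mathbf T_k+\mathbf T_k^\dagger\mathbf T_j=2\delta_{jk}\mathbf I_r.$$
For a unit vector $\mathbf u\in\mathbb C^r$, the $K$ vectors $\mathbf T_k\mathbf u$ are orthonormal in $\mathbb R^{2N_c}$. Hence $R\le1$.

Their complex Gram matrix $\mathbf C$ is positive semidefinite and satisfies $\mathbf C+\mathbf C^T=2\mathbf I_K$. Thus $\mathbf C\preceq2\mathbf I_K$, and
$$\sum_{j,k}|\mathbf u^\dagger\mathbf T_j^\dagger\mathbf T_k\mathbf u|^2=\operatorname{Tr}\mathbf C^2\le2\operatorname{Tr}\mathbf C=2K.$$
For uniform $\mathbf u$ and any $r\times r$ matrix $\mathbf D$,
$$\mathbb E|\mathbf u^\dagger\mathbf D\mathbf u|^2=\frac{|\operatorname{Tr}\mathbf D|^2+\|\mathbf D\|_F^2}{r(r+1)}.$$
Average over $\mathbf u$ and keep the trace terms only for $j=k$. This gives
$$Kr^2+\sum_{j,k}\|\mathbf T_j^\dagger\mathbf T_k\|_F^2\le2Kr(r+1).$$
As in Welch's bound [16], the remaining sum equals $\|\sum_k\mathbf T_k\mathbf T_k^\dagger\|_F^2$, which is at least $(Kr)^2/N_c$ by Cauchy–Schwarz. Therefore $K/N_c\le(r+2)/r$.

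For $r=3$ we use the theorem of [10]. It states that if a $T\times r$ matrix $\mathbf O$ with $r\ge3$ is linear in $z_1,\dots,z_K$ and their conjugates, and $\mathbf O^\dagger\mathbf O=\sum_k|z_k|^2\,\mathbf I_r$, then $K/T\le3/4$. Stacking $\sum_k\operatorname{Re}(z_k)\mathbf T_k$ on $\sum_k\operatorname{Im}(z_k)\mathbf T_k$ gives such a matrix with $T=2N_c$. ∎

### B. Proof of Theorem 2(c) for Flat Codes

Let $\tau=4/3\le\tau_r$, and let $\mathbf v$ be a uniform unit vector in the range of $\mathbf Q$. The variable $Y=\|\mathbf H\mathbf v\|^2/y$ has mean one. Diagonalizing $\mathbf G$ shows that it is a linear function of a uniform point of a simplex.

If $Y$ is constant, (4) is immediate. Otherwise its density and its survival function are log-concave, because marginals of log-concave functions are log-concave [17]. The inverse $\psi$ of $t\mapsto-\log\mathbb P(Y>t)$ on the support of $Y$ is then nonnegative, bounded, increasing and concave. Consequently,
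$$\psi(t)=\psi(0)+\int_0^\infty\min(t,b)\,\nu(db)$$
for a positive measure $\nu$.

Let $\xi_1,\xi_2$ be independent unit exponentials, and let $\xi=\max(\xi_1,\xi_2)$. Then $Y$ has the law of $\psi(\xi_1)$, and $\Theta$ has the law of $\psi(\xi)$. With $\mu_b=\mathbb E\min(\xi_1,b)\le1$, we have $\psi(0)+\int\mu_b\,\nu(db)=1$. It follows that
$$\min(\psi(\xi),\tau)\ge\psi(0)+\int\min(\xi,b,\tau\mu_b)\,\nu(db).$$
It thus suffices to show that $\mathbb E\min(\xi,b,\tau\mu_b)\ge\mu_b$ for each $b$.

If $b\le\tau\mu_b$, this follows from $\xi\ge\xi_1$. Otherwise the expectation is at least $\mu_b\,\mathbb E\min(\xi,\tau)$, and
$$\mathbb E\min(\xi,\tfrac43)=\tfrac32-2e^{-4/3}+\tfrac12e^{-8/3}=1.0075\ldots>1.\qquad\blacksquare$$

### C. Proof of Theorem 2(a) for $r\ge7$

One random-phase beam has normalized gain $1+Z$, where
$$Z=\sum_{i\ne j}G_{ij}\bar\theta_i\theta_j\ge-1,\qquad \mathbb EZ=0,\qquad \mathbb EZ^2=\sigma^2.$$
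We may assume $\sigma>0$. Put $\delta=\tau_r-1=(r-2)/(r+2)$.

*Step 1: the third moment.* Let $\mathbf G_0$ be the off-diagonal part of $\mathbf G$. Only directed triangles contribute to $\mathbb EZ^3$. Each is counted six times there and three times in $\operatorname{Tr}\mathbf G_0^3$, so $\mathbb EZ^3=2\operatorname{Tr}\mathbf G_0^3$.

The eigenvalues $\lambda_i$ of $\mathbf G_0$ have sum zero and sum of squares $\sigma^2$. Hence $\lambda_i\le a:=\sigma\sqrt{(r-1)/r}$. Expanding $\sum_i(a-\lambda_i)(\lambda_i+\frac a{r-1})^2\ge0$ gives Okumura's inequality [18], $\sum_i\lambda_i^3\le\frac{r-2}{r-1}a\sigma^2$. Together with (5), this yields
$$\frac{\mathbb EZ^3}{\sigma^2}\le\frac{2(r-2)}{\sqrt{r(r-1)}}\,\sigma\le2-\frac4r. \tag{6}$$

*Step 2: reduction to one copy.* Let $F$ be the distribution function of $Z$. Put $p=\mathbb P(Z>0)\in(0,1)$ and $s=1-p$. We have $F\ge s$ on $[0,\infty)$, $F\le s$ on $[-1,0]$, and $\int_{-1}^0F=\mathbb EZ_+$. Therefore
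$$\mathbb E\min(\Theta,\tau_r)-1=\int_0^\delta(1-F^4)-\int_{-1}^0F^4\ge(1+s+s^2+s^3)\,\mathbb E\min(Z_+,\delta)-s^3\,\mathbb EZ_+.$$
Since $s^{-j}\ge1+jp$, it suffices to prove
$$(4+6p)\,\mathbb E\min(Z_+,\delta)\ge\mathbb EZ_+. \tag{7}$$

*Step 3: a change of measure.* Let $\kappa=\max(4\delta,\,1+\mathbb EZ^3/\sigma^2)$ and $A=\mathbb E[Z(1+Z);Z>0]$. Let $\mathbb E^*$ denote expectation with density $Z(1+Z)\mathbf 1_{Z>0}/A$. On $[-1,0]$ we have $z(1+z)\le0\le z^2(1+z)$. Hence
$$A\ge\sigma^2,\qquad \mathbb E^*Z\le\frac{\sigma^2+\mathbb EZ^3}{\sigma^2}\le\kappa.$$
Two nonincreasing functions of $Z$ are nonnegatively correlated, so
$$\frac{\mathbb E\min(Z_+,\delta)}{\mathbb EZ_+}=\frac{\mathbb E^*[\min(1,\delta/Z)/(1+Z)]}{\mathbb E^*[1/(1+Z)]}\ge\mathbb E^*\min(1,\delta/Z)\ge\frac\delta\kappa.$$
The last step uses $\min(1,\delta/z)\ge\frac\delta\kappa(2-\frac z\kappa)$ for $z>0$, which holds because $\kappa\ge2\delta$. Jensen's inequality also gives
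$$p=A\,\mathbb E^*\frac1{Z(1+Z)}\ge\frac{\sigma^2}{\kappa(\kappa+1)}. \tag{8}$$

*Step 4: conclusion.* By Step 3, (7) holds if $(4+6p)\delta\ge\kappa$. This is clear when $\kappa=4\delta$.

Otherwise (6) gives $4\delta<\kappa\le3-4/r$. Then $r^2-10r+8<0$, so $r\in\{7,8,9\}$. For these ranks $\kappa>20/9$, and (6) gives $\sigma^2\ge\frac{18}{49}(\kappa-1)^2$. The function $(\kappa-1)^2/(\kappa(\kappa+1))$ increases for $\kappa>1$, so (8) yields
$$p\ge\frac{18}{49}\cdot\frac{121}{580}>\frac1{14}.$$
For $r=7,8,9$, the quantity $(4+6p)\delta$ is therefore at least $\frac{155}{63},\frac{93}{35},\frac{31}{11}$, respectively. These exceed the corresponding values $\frac{17}7,\frac52,\frac{23}9$ of $3-4/r$. ∎

### D. Proof of Theorem 3

Take
$$\mathbf H=\begin{pmatrix}\mathbf h^\dagger&\mathbf 0\\ \mathbf 0&\mathbf V\end{pmatrix},$$
where $\mathbf h\sim\mathcal{CN}(0,\eta\mathbf I_2)$ and $\mathbf V$ is an independent $n\times2$ matrix with i.i.d. $\mathcal{CN}(0,1/n)$ entries. Let $c=\min_{[1/4,2]}|f''|>0$. Fix $\eta>0$ so small that
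$$\mathbb P(\|\mathbf h\|^2\le\tfrac12)\ge\tfrac12,\qquad \mathbb E(\|\mathbf h\|^2-1)_+<\tfrac14,\qquad \frac{8\rho M}{\eta}e^{-1/(4\eta)}<\frac c{24}. \tag{9}$$
We will let $n\to\infty$.

Write $\mathbf V^\dagger\mathbf V=\gamma\mathbf I_2+\boldsymbol\Delta$ with $\operatorname{Tr}\boldsymbol\Delta=0$. Given $\gamma$ and $\|\boldsymbol\Delta\|$, the eigenbasis of $\boldsymbol\Delta$ is uniformly distributed. Hence $\boldsymbol\Delta$ is conditionally symmetric, and $\mathbf b^\dagger\boldsymbol\Delta\mathbf b$ has conditional second moment $\|\mathbf b\|^4\|\boldsymbol\Delta\|^2/3$.

The event $\mathcal G=\{|\gamma-1|\le\frac14,\ \|\boldsymbol\Delta\|\le\frac14\}$ fails with probability exponentially small in $n$. Since $\mathbb E\|\boldsymbol\Delta\|^2=3/(2n)$, we have
$$\varepsilon_n:=\mathbb E[\|\boldsymbol\Delta\|^2;\mathcal G]\sim\frac3{2n}.$$

A beam $(\mathbf a_\ell,\mathbf b_\ell)\in\mathbb C^2\oplus\mathbb C^2$ has gain $u_\ell+\zeta_\ell$, where
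$$u_\ell=|\mathbf h^\dagger\mathbf a_\ell|^2+\gamma\|\mathbf b_\ell\|^2,\qquad \zeta_\ell=\mathbf b_\ell^\dagger\boldsymbol\Delta\mathbf b_\ell.$$
Let $\mathbf b_\ell^\perp$ be orthogonal to $\mathbf b_\ell$ and of the same norm. The outer products of $(\mathbf a_\ell,\mathbf b_\ell/\sqrt2)$ and $(\mathbf 0,\mathbf b_\ell^\perp/\sqrt2)$ sum to a unit-trace covariance of rank at most two, whose gain is exactly $u_\ell$. For each $n$, take an optimal set of $M$ beams, and let $\mathcal C$ consist of the corresponding Alamouti codes.

*Step 1: the limit of the optimal beams.* Pass to a subsequence along which the beams converge. As $f$ is Lipschitz, the objective converges uniformly. The limiting beams therefore maximize
$$\mathbb Ef\Big(1+\max_\ell\big(|\mathbf h^\dagger\mathbf a_\ell|^2-\|\mathbf a_\ell\|^2\big)\Big)\qquad\text{over }\|\mathbf a_\ell\|\le1.$$
Label them so that $\alpha=\|\mathbf a_1\|^2$ is the smallest squared norm, and replace $\mathbf a_1$ by $\mathbf 0$. When $\|\mathbf h\|^2\le\frac12$, this gains at least $f'(1)\alpha/2$. Elsewhere it loses at most $f'(1)\alpha(\|\mathbf h\|^2-1)_+$. By (9), optimality forces $\alpha=0$.

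Next, replace $\mathbf a_2,\dots,\mathbf a_M$ by unit vectors on $M-1$ distinct lines that include every line already in use. The gain does not decrease for any $\mathbf h$. If one of these lines did not already carry a unit vector, the gain increases strictly near each $\mathbf h$ on that line with $\|\mathbf h\|>1$. Thus, along the subsequence,
$$\|\mathbf b_1\|\to1,\qquad \mathbf b_j\to\mathbf 0\quad(j\ge2),$$
and $\mathbf a_2,\dots,\mathbf a_M$ tend to unit vectors on distinct lines.

*Step 2: symmetrization.* Let $X=\max_\ell u_\ell$ be attained at the index $k$, and let $X_\pm=\max_\ell(u_\ell\pm\zeta_\ell)$. By the symmetry of $\boldsymbol\Delta$,
$$I_{\sf bf}(M)-I(\mathcal C)=\mathbb ED,\qquad D=\tfrac12\big[f(X_+)+f(X_-)\big]-f(X).$$
Since $|D|\le\rho\|\boldsymbol\Delta\|$, the complement of $\mathcal G$ contributes $o(\varepsilon_n)$. Moreover, $X_\pm\le X\pm\zeta_k+D_2$, so $D\le D_1+\rho D_2$, where
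$$D_1=\tfrac12\big[f(X+\zeta_k)+f(X-\zeta_k)\big]-f(X),\qquad D_2=\sum_{i<j}\big(|\zeta_i-\zeta_j|-|u_i-u_j|\big)_+.$$
The arguments of $f$ are nonnegative because $\gamma\mathbf I_2\pm\boldsymbol\Delta\succeq0$.

*Step 3: the loss from concavity.* We always have $D_1\le0$. For large $n$, on $\mathcal G\cap\{\|\mathbf h\|^2\le\frac12\}$ we have $k=1$ and $X\pm\zeta_1\in[\frac14,2]$. There $D_1\le-c\zeta_1^2/2$. Hence
$$\mathbb E[D_1;\mathcal G]\le-\big(c/12-o(1)\big)\varepsilon_n.$$

*Step 4: the gain from near ties.* Condition on $\mathbf V$ in $\mathcal G$. If $u_j-u_i$ has density at most $\beta$ on $[-t,t]$, then $\mathbb E(t-|u_j-u_i|)_+\le\beta t^2$. We apply this with $t=|\zeta_i-\zeta_j|$.

The random part of $u_j-u_i$ is $\mathbf h^\dagger(\mathbf a_j\mathbf a_j^\dagger-\mathbf a_i\mathbf a_i^\dagger)\mathbf h$. It has the law of $\eta(\lambda\xi_1-\lambda'\xi_2)$, where $\lambda,\lambda'\in[0,1]$ and $\xi_1,\xi_2$ are independent unit exponentials. Its density at $z$ is at most $(\eta\lambda)^{-1}e^{-z_+/(\eta\lambda)}$.

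If $2\le i<j$, Step 1 shows that $\lambda$ stays bounded away from zero and that $t\le o(1)\|\boldsymbol\Delta\|$. These pairs contribute $o(\varepsilon_n)$.

If $i=1$, then $\lambda\to1$ and $t\le(1+o(1))\|\boldsymbol\Delta\|$. For large $n$, the event $|u_j-u_1|\le t$ forces the random part to be at least $\gamma(\|\mathbf b_1\|^2-\|\mathbf b_j\|^2)-t\ge\frac14$. We may thus take $\beta=2\eta^{-1}e^{-1/(4\eta)}$ and use $t\le2\|\boldsymbol\Delta\|$. By (9),
$$\rho\,\mathbb E[D_2;\mathcal G]\le\big(c/24+o(1)\big)\varepsilon_n.$$

Combining the estimates gives $\mathbb ED\le-(c/24-o(1))\varepsilon_n$, which is negative for large $n$ in the subsequence. ∎
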